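\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{rtheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{Unitals with many Baer secants in Desarguesian planes of arbitrary square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every prime power $q$, a unital in $\PG(2,q^2)$ with at least $q(q^2-2)$ Baer secants is classical, wherever these secants lie. This is roughly one in every $q$ secants, and the result was previously known only for $q$ prime. We also prove that a unital in $\PG(2,q^2)$ is determined by any $q^3-q+1$ of its blocks.
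\end{abstract}

\section{Introduction}

Let $q$ be a power of the prime $p$. A \emph{unital} in $\PG(2,q^2)$ is a set $U$ of $q^3+1$ points which every line meets in one point (a \emph{tangent}) or in $q+1$ points (a \emph{secant}). The intersection of $U$ with a secant is a \emph{block}, and the secant is a \emph{Baer secant} if its block is a Baer subline. A unital is \emph{classical} if it is a Hermitian curve. The only known unitals in $\PG(2,q^2)$ are the ovoidal Buekenhout-Metz unitals, which include the classical ones; see \cite{BE}.

Both families can be recognised by their Baer secants.

\begin{theorem}[\cite{FK,LP}]\label{all}
A unital in $\PG(2,q^2)$ is classical if and only if each of its secants is a Baer secant.
\end{theorem}

\begin{theorem}[\cite{COP,QC}]\label{point}
If $q>2$ and some point of a unital $U$ in $\PG(2,q^2)$ lies on $q^2$ Baer secants, then $U$ is an ovoidal Buekenhout-Metz unital.
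\end{theorem}

De Clerck and Durante \cite[Open problems 4]{DD} asked how few Baer secants suffice to force a unital to be an ovoidal Buekenhout-Metz unital. Rottey and Van de Voorde \cite{RV} showed that $q^2$ may be lowered to $q^2-\epsilon$ in Theorem \ref{point}, where for large $q$ the number $\epsilon$ is about $2q$ if $q$ is even, and of order $q^{3/2}$ if $q$ is odd. When nothing is assumed about the position of the Baer secants, one needs about $q^4$ of them, that is, nearly all secants, to apply that result. For prime $q$, Ball, Blokhuis and O'Keefe had obtained a much smaller bound.

\begin{theorem}[\cite{BBO}]\label{prime}
For $p$ prime, a unital in $\PG(2,p^2)$ with at least $p(p^2-2)$ Baer secants is classical.
\end{theorem}

To our knowledge, no bound of smaller order than $q^4$ was known for general $q$. We show that the bound of Theorem \ref{prime} holds for all prime powers, in every characteristic.

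\begin{rtheorem}
Let $q$ be any prime power. A unital in $\PG(2,q^2)$ with at least $q(q^2-2)$ Baer secants is classical.
\end{rtheorem}

This does not determine the exact threshold. A non-classical ovoidal Buekenhout-Metz unital has exactly $q^2$ Baer secants \cite{BQ}, so the least number forcing a unital to be classical lies between $q^2+1$ and $q^3-2q$ for $q>2$.

The proof of Theorem \ref{prime} in \cite{BBO} studies the coefficients of a polynomial attached to the unital. We attach to the unital a rational section $\Psi$ of a line bundle on a smooth surface. It restricts to the equation of the block on every secant. Baer secants are zeros of the second derivative of $\Psi$, and if this derivative is non-zero, its degree gives the bound. The difficulty for non-prime $q$ is that the second derivative of an equation can vanish without the block being a Baer subline. In that case we construct a Wronskian of larger degree, and show that it vanishes to a correspondingly high order on each Baer secant.

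The surface itself is known. It is one of the Frobenius incidence varieties of Shimada \cite{Sh}, and for $q=2$ it is the K3 surface of \cite{DK}. Our use of Hasse derivatives and Wronskians is in the spirit of St\"ohr and Voloch \cite{SV}.

\section{Preliminaries}

\subsection{Baer sublines and Hasse derivatives}

Let $K$ be the algebraic closure of $\F_{q^2}$. The \emph{Hasse derivatives} $s^{[i]}$ of $s\in K[x]$ are defined by $s(x+\tau)=\sum_i s^{[i]}(x)\tau^i$.

\begin{lemma}\label{baer}
Let $B$ be a set of $q+1$ points of $\PG(1,q^2)=\F_{q^2}\cup\{\infty\}$, and put $s(x)=\prod_{b\in B\setminus\{\infty\}}(x-b)$. Then $B$ is a Baer subline if and only if $s^{[i]}=0$ for $2\le i\le q-1$.
\end{lemma}
\begin{proof}
The derivatives in question vanish precisely when $s$ is a linear combination of $1,x,x^q,x^{q+1}$. This says that the binary form of degree $q+1$ defining $B$ lies in the span of the four monomials $X_i^qX_j$, and this span is invariant under $\mathrm{GL}(2,q^2)$. We may therefore assume that $0,1,\infty\in B$. The condition then becomes $s=x^q-x$.
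\end{proof}

\subsection{A surface containing the points and lines of $\PG(2,q^2)$}

We use basic intersection theory on surfaces, for which see \cite[Section V.1]{H}. For a vector $X\in K^3$, let $X^q$ be the vector of $q$-th powers of its entries. Define $S\subset\P^2\times\P^2$ over $K$ by
\[
S=\{(X,m):\ m^q\cdot X=0,\ \ m\cdot X^q=0\}.
\]
The two equations have gradients $(m^q,0)$ and $(0,X^q)$, so $S$ is a smooth surface. Being a complete intersection of ample divisors, it is connected, and hence irreducible.

Throughout, $P$ denotes a point and $\ell$ a line of $\PG(2,q^2)$, both given by coordinate vectors over $\F_{q^2}$. The surface contains the projective lines
\[
E_P=\{(P,m): m\cdot P^q=0\},\qquad L_\ell=\{(X,\ell^q):\ell\cdot X=0\}.
\]
The curves $E_P$ are pairwise disjoint, and so are the curves $L_\ell$. The curves $E_P$ and $L_\ell$ meet if and only if $P\in\ell$, and then they meet transversally in one point.

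An element $g\in\mathrm{SL}(3,q^2)$ acts on $S$ by $X\mapsto gX$, $m^q\mapsto g^{-T}m^q$. After any such change of coordinates, we call the open set where $X=(x,y,1)$ and $m=(u,-1,v)$ a \emph{chart}. Its equations are
\begin{equation}\label{chart}
y=u^qx+v^q,\qquad v=y^q-ux^q.
\end{equation}
Thus $x,u$ are \'etale coordinates on the chart, and
\begin{equation}\label{elim}
y-y^{q^2}=u^q(x-x^{q^2}),\qquad v-v^{q^2}=x^q(u^{q^2}-u).
\end{equation}
A chart is \emph{adapted} to $P$ if $P=(0,0,1)$, and to $\ell$ if $\ell$ is the line $y=0$. Every incident pair $(P,\ell)$ has a chart adapted to both. In an adapted chart, $x$ is a local equation of $E_P$ and $u$ is a local equation of $L_\ell$. In particular, near each of its points, $E_P$ is defined by a function of $X$ alone, and $L_\ell$ by a function of $m$ alone.

A \emph{form of bidegree $(a,b)$} is a rational section of $\mathcal O_S(a,b)$. Equivalently, it is a rational function $F$ on the affine cone over $S$ with $F(\alpha X,\beta m)=\alpha^a\beta^bF(X,m)$. It is \emph{regular} if it has no poles. A regular form restricts to a binary form of degree $a$ on each $L_\ell$, and of degree $b$ on each $E_P$.

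\begin{lemma}\label{divisors}
The equations $X\times X^{q^2}=\lambda m^q$ and $m\times m^{q^2}=\mu X^q$ define regular forms $\lambda$ and $\mu$ of bidegrees $(q^2+1,-q)$ and $(-q,q^2+1)$. Moreover,
\begin{align*}
\dv\lambda&=\sum_P E_P, & \dv(\ell\cdot X)&=qL_\ell+\sum_{P\in\ell}E_P,\\
\dv\mu&=\sum_\ell L_\ell, & \dv(m\cdot P^q)&=qE_P+\sum_{\ell\ni P}L_\ell.
\end{align*}
In a chart, $\lambda=x-x^{q^2}$ and $\mu=u^{q^2}-u$.
\end{lemma}
\begin{proof}
On $S$, the line $m^q$ contains both $X$ and $X^{q^2}$. So $\lambda$ is well defined and regular, and it vanishes exactly where $X$ is a point of $\PG(2,q^2)$. Comparing second coordinates in a chart gives $\lambda=x-x^{q^2}$, so the zero along each $E_P$ is simple.

If $\ell\cdot X=0$ and $X$ is not a point of $\PG(2,q^2)$, then $\ell$ and $m^q$ both join the distinct points $X$ and $X^{q^2}$. Hence $(X,m)\in L_\ell$. This determines the support of $\dv(\ell\cdot X)$, and the multiplicities are read off from \eqref{elim} in adapted charts. The other statements follow by interchanging $X$ and $m$.
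\end{proof}

\begin{lemma}\label{count}
Let $F$ be a non-zero form of bidegree $(a,b)$.
\begin{itemize}
\item[(i)] If $F$ has no poles other than curves $E_P$, then $\sum_\ell\ord_{L_\ell}F\le aq+b(q^2+1)$.
\item[(ii)] If $F$ is regular, then $\sum_P\ord_{E_P}F\le a(q^2+1)+bq$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $H_1,H_2$ be the pull-backs of a line under the two projections. The class of $S$ is $(H_1+qH_2)(qH_1+H_2)$, so on $S$ we have $H_1^2=H_2^2=q$ and $H_1\cdot H_2=q^2+1$. The class $H_1$ meets every curve non-negatively, $H_1\cdot L_\ell=1$ and $H_1\cdot E_P=0$. Intersecting $\dv F$ with $H_1$ gives (i). Intersecting with $H_2$ gives (ii).
\end{proof}

\subsection{Expansions on the surface}\label{expansions}

Let $\tau$ and $\sigma$ be variables with $\tau^q=\sigma^q=0$. Given $(X,m)$ on the cone over $S$, choose vectors $D$ and $D'$ with
\[
D\times X=m^q,\qquad m\times D'=X^q.
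\]
Near any point these can be chosen to depend regularly on $(X,m)$. The pair $(X+\tau D,\,m+\sigma D')$ again satisfies the equations of $S$, because $X^q$ and $m^q$ are unchanged. Every form $F$ of bidegree $(a,b)$ therefore has an expansion
\[
F(X+\tau D,m)=\sum_{i=0}^{q-1}F_i\,\tau^i .
\]
The coefficients $F_i$ are regular wherever $F$ and $D$ are, and a factor of $F$ depending only on $m$ behaves as a constant.

The vector $D$ is unique up to adding a multiple of $X$. Replacing $D$ by $D+cX$ replaces the expansion $f(\tau)$ by
\begin{equation}\label{change}
(1+c\tau)^a\,f\!\left(\frac{\tau}{1+c\tau}\right).
\end{equation}
Scaling $(X,m)$ to $(\alpha X,\beta m)$ scales $D$ by $\alpha^{-1}\beta^q$. So if $F_i$ does not depend on the choice of $D$, it is a form of bidegree $(a-2i,\,b+iq)$. The same remarks, with the roles of $X$ and $m$ interchanged, apply to expansions in $\sigma$.

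In a chart we always take $D=(1,u^q,0)$ and $D'=(1,0,-x^q)$. The expansions then replace $(x,u)$ by $(x+\tau,u)$ and by $(x,u+\sigma)$. Their coefficients are the Hasse derivatives $\partial_x^{[i]}$ and $\partial_u^{[i]}$ of the function field $K(S)$ with respect to $x,u$. If the chart is adapted to $\ell$ and $f$ has no pole along $L_\ell$, then $(\partial_x^{[i]}f)|_{L_\ell}=(f|_{L_\ell})^{[i]}$. We use the usual rules
\begin{equation}\label{rules}
\partial^{[i]}\partial^{[j]}=\binom{i+j}{i}\partial^{[i+j]},\qquad
\partial^{[Q]}(f^Q)=(\partial^{[1]}f)^Q\quad\text{for $Q$ a power of $p$}.
\end{equation}

\begin{lemma}\label{power}
Let $Q\le q$ be a power of $p$, and let $f\in K(S)$. If $\partial_x^{[i]}f=\partial_u^{[i]}f=0$ for $0<i<Q$, then $f$ is a $Q$-th power in $K(S)$.
\end{lemma}
\begin{proof}
Since $x,u$ is a separating transcendence basis over the perfect field $K$, the monomials $x^iu^j$ with $0\le i,j<Q$ form a basis of $K(S)$ over $K(S)^Q$. Hasse derivatives of order less than $Q$ are linear over $K(S)^Q$. The hypothesis thus forces all coefficients of $f$ other than the constant one to vanish.
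\end{proof}

\section{Unitals with many Baer secants}

From now on, $U$ is a unital in $\PG(2,q^2)$ and $T$ is its set of tangents. Recall that there are $q^3+1$ tangents and $q^4-q^3+q^2$ secants. A point of $U$ lies on one tangent, and any other point lies on $q+1$ tangents.

We begin by combining the equations of all blocks into a single form.

\begin{lemma}\label{psi}
There is a form $\Psi$ of bidegree $(q+1,-q-1)$ with
\[
\dv\Psi=\sum_{P\in U}E_P-\sum_{t\in T}L_t .
\]
\end{lemma}
\begin{proof}
Consider the forms
\[
F=\frac{\lambda^{q+1}}{\prod_{t\in T}(t\cdot X)},\qquad
G=\frac{\prod_{P\in U}(m\cdot P^q)}{\mu^{q+1}}.
\]
Both have bidegree $(q^2+q,-q^2-q)$. By Lemma \ref{divisors} and the incidence numbers of $U$, both have divisor $q\sum_{P\in U}E_P-q\sum_{t\in T}L_t$. Hence $F/G$ is a constant.

In a chart, $F$ is a function of $x,y$ and $G$ is a function of $u,v$. By \eqref{chart}, for $0<i<q$ the operator $\partial_u^{[i]}$ annihilates $F$ and the operator $\partial_x^{[i]}$ annihilates $G$. By Lemma \ref{power}, $F=\Psi^q$ for some form $\Psi$, which has the required bidegree and divisor.
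\end{proof}

We write $\psi$ for $\Psi$ in a chart, and $\psi_i=\partial_x^{[i]}\psi$. Let $\ell$ be a secant and take a chart adapted to $\ell$. Then
\[
s_\ell=\psi|_{L_\ell}
\]
is a polynomial in $x$ whose roots are simple and are the affine points of the block on $\ell$. In particular $\psi_1|_{L_\ell}\ne0$.

Before turning to Baer secants, we record a direct consequence of Lemma \ref{psi}.

\begin{theorem}\label{shared}
Two distinct unitals in $\PG(2,q^2)$ have at most $q^3-q$ blocks in common.
\end{theorem}
\begin{proof}
Let $\Psi,\Psi'$ belong to distinct unitals $U,U'$, and put $F=\Psi/\Psi'$. This form has bidegree $(0,0)$. By \eqref{change}, $F_1/F$ is a form of bidegree $(-2,q)$.

Locally $F=f(X)g(m)w$, where $w$ is a unit, and $f$ and $g$ are products of powers of local equations of curves $E_P$ and $L_\ell$ respectively. So $F_1/F=f_1/f+w_1/w$ has poles only along curves $E_P$. It does have a pole along $E_P$ for $P\in U\setminus U'$, so it is non-zero.

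If $\ell$ carries a common block, then $F$ is a non-zero constant on $L_\ell$, and $F_1/F$ vanishes there. By Lemma \ref{count}(i), there are at most $-2q+q(q^2+1)=q^3-q$ such lines.
\end{proof}

Although $\Psi$ has poles, its higher derivatives do not.

\begin{lemma}\label{regular}
For $2\le i\le q-1$, the coefficient $\Psi_i$ is regular wherever $D$ is regular. In a chart adapted to a tangent $t$ and its point of contact, $\ord_{L_t}\psi_1=-1$.
\end{lemma}
\begin{proof}
Only the curves $L_t$, $t\in T$, can be poles. Take a chart adapted to $t$ and its point of contact $P$. Apart from $L_t$ itself, $E_P$ is the only component of $\dv\Psi$ meeting $L_t$. Hence $(u\psi)|_{L_t}$ is a polynomial in $x$ with a single root, which is simple and equal to $0$. So it equals $cx$ with $c\neq 0$, and $\psi-cx/u$ has no pole along $L_t$. This proves both claims in the chart.

Since $(1+c\tau)^{q+1}=1+c\tau$ modulo $\tau^q$, formula \eqref{change} shows that changing $D$ alters $\Psi_i$, $i\ge2$, by a combination of $\Psi_2,\dots,\Psi_{i-1}$. So the first claim holds for every regular choice of $D$.
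\end{proof}

For the next three lemmas, suppose that $U$ is not classical, and let $N$ be its number of Baer secants. By Theorem \ref{all} and Lemma \ref{baer}, the coefficients $\Psi_2,\dots,\Psi_{q-1}$ are not all zero.

\begin{definition}
The \emph{level} of $U$ is the least integer $Q\ge2$ with $\Psi_Q\ne0$.
\end{definition}

By the last paragraph of the previous proof, neither $Q$ nor $\Psi_Q$ depends on $D$. Hence $\Psi_Q$ is a non-zero regular form of bidegree
\begin{equation}\label{bideg}
\bigl(q+1-2Q,\ (Q-1)q-1\bigr).
\end{equation}

\begin{lemma}\label{leveltwo}
The level $Q$ is $2$ or a power of $p$, and there is a secant $\ell$ with $s_\ell^{[Q]}\neq0$. If $Q=2$, then $N\le q^3-2q-1$.
\end{lemma}
\begin{proof}
Suppose that $Q$ is neither $2$ nor a power of $p$. Let $p^e$ be the largest power of $p$ dividing $Q$, and put $i=Q-p^e$. Then $2\le i<Q$, and $\binom Qi\not\equiv0\pmod p$ by Lucas' theorem. By \eqref{rules}, $\psi_i=0$ implies $\psi_Q=0$, a contradiction.

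By \eqref{bideg} and Lemma \ref{count}(i), the form $\Psi_Q$ vanishes on at most
\[
(q+1-2Q)q+\bigl((Q-1)q-1\bigr)(q^2+1)=(Q-1)q^3-Qq-1
\]
curves $L_\ell$. As $Q\le q-1$, this is less than the number of secants. By Lemma \ref{baer}, $\Psi_Q$ vanishes on $L_\ell$ for every Baer secant $\ell$, which gives the bound for $Q=2$.
\end{proof}

It remains to treat levels $Q\ge3$. Such a $Q$ is a power of $p$ less than $q$, so $q\ge 8$ and $Q+1\le q-1$. The definition of the level concerns only derivatives in $x$. The key step is that it also forces derivatives in $u$ to vanish.

\begin{lemma}\label{key}
Suppose that $Q\ge3$. In every chart there is a function $\rho\in K(S)$ such that
\[
\frac{\psi}{\psi_1}-x=\rho^Q\qquad\text{and}\qquad
\psi_1\psi_Q-\psi\,\psi_{Q+1}=\psi_1^2\,\bigl(\partial_x^{[1]}\rho\bigr)^Q .
\]
\end{lemma}
\begin{proof}
Put $\Gamma=\Psi_1/\Psi$. Keeping $D$ fixed, expand
\[
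\Gamma(X,m+\sigma D')=\Gamma+\sum_{i=1}^{q-1}C_i\,\sigma^i .
\]
In a chart, $C_i=\partial_u^{[i]}(\psi_1/\psi)$. We claim that $C_i=0$ for $0<i<Q$. Suppose not, and take $i$ minimal with $C_i\ne0$. By \eqref{rules} and Lucas' theorem, $i$ is a power of $p$. Hence $i\le Q/p\le Q-2$.

Changing $D$ only adds a term independent of $\sigma$ to this expansion. For fixed $D$, the function $\Gamma$ is homogeneous of degree $0$ in $m$. So by the analogue of \eqref{change} and the minimality of $i$, the coefficient $C_i$ does not depend on $D'$ either. Thus $C_i$ is a form of bidegree $(iq-2,\,q-2i)$.

This form is regular. Indeed, locally $\Psi=f(X)w/g(m)$ with $w$ a unit, so $\Gamma=f_1/f+w_1/w$. The first term does not involve $m$, and the second is regular.

Let $P\in U$, and take a chart adapted to $P$. The completed local ring of $S$ along $E_P$ is $K(u)[[x]]$, and the Hasse derivatives act on it term by term. The function $\psi$ has a simple zero along $E_P$, and $\psi_2=\dots=\psi_{Q-1}=0$. Therefore
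\[
\psi=c(u)\,x+O(x^Q)\quad\text{with } c(u)\ne0,\qquad\text{and so}\qquad
\frac{\psi_1}{\psi}=\frac1x+O(x^{Q-2}).
\]
It follows that $\ord_{E_P}C_i\ge Q-2\ge i$.

For any secant $\ell$, the restriction of $C_i$ to $L_\ell$ is a binary form of degree $iq-2$ with $q+1$ zeros of multiplicity at least $i$. So it is zero. But by Lemma \ref{count}(i), $C_i$ vanishes on at most
\[
(iq-2)q+(q-2i)(q^2+1)=q^3-iq^2-q-2i
\]
curves $L_\ell$, which is less than the number of secants. This contradiction proves the claim.

Now take any chart and put $h=\psi/\psi_1-x$. By the claim, $\partial_u^{[i]}h=0$ for $0<i<Q$. Since $p$ divides $Q$, we have modulo $\tau^{Q+1}$ that
\[
\psi(x+\tau,u)\equiv\psi+\psi_1\tau+\psi_Q\tau^Q,\qquad
\psi_1(x+\tau,u)\equiv\psi_1+\psi_{Q+1}\tau^Q,
\]
and hence
\begin{equation}\label{hexp}
h(x+\tau,u)\equiv h+\frac{\psi_1\psi_Q-\psi\,\psi_{Q+1}}{\psi_1^2}\,\tau^Q .
\end{equation}
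In particular $\partial_x^{[i]}h=0$ for $0<i<Q$. Lemma \ref{power} gives $h=\rho^Q$, and the second identity follows from \eqref{hexp} and \eqref{rules}.
\end{proof}

\begin{lemma}\label{levelhigh}
If $Q\ge3$, then $N\le \dfrac{q^3-q}{Q}-q-1$.
\end{lemma}
\begin{proof}
Consider the Wronskian
\[
W=\Psi_1\Psi_Q-\Psi\,\Psi_{Q+1}.
\]
By \eqref{change}, replacing $D$ by $D+cX$ adds $c\Psi$ to $\Psi_1$, fixes $\Psi_Q$, and adds $(1-Q)c\Psi_Q=c\Psi_Q$ to $\Psi_{Q+1}$. So $W$ does not depend on $D$, and it is a form of bidegree $(2q-2Q,\,(Q-1)q-2)$. Its only possible poles are the curves $L_t$, $t\in T$.

We first show that $W\ne0$. By Lemma \ref{leveltwo}, there is a secant $\ell$ such that $s=s_\ell$ satisfies $s^{[Q]}\ne0$. Since $s^{[i]}=0$ for $2\le i<Q$, Lucas' theorem shows that every exponent occurring in $s$ is $0$ or $1$ modulo $Q$. Thus $s=xf^Q+g^Q$ with $f,g\in K[x]$. The polynomials $f$ and $g$ are coprime, because $s$ has simple roots. We have
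\[
s^{[1]}=f^Q,\qquad s^{[Q]}=x(f')^Q+(g')^Q,\qquad s^{[Q+1]}=(f')^Q,
\]
so $W|_{L_\ell}=(fg'-f'g)^Q$. If this were zero, coprimality would give $f'=g'=0$, and then $s^{[Q]}=0$. Hence $W\ne0$.

Let $\ell$ be a Baer secant, and take a chart adapted to $\ell$. By Lemma \ref{baer}, both $\psi_Q$ and $\psi_{Q+1}$ vanish on $L_\ell$, so $\ord_{L_\ell}W>0$. As $\ord_{L_\ell}\psi_1=0$, Lemma \ref{key} shows that this order is divisible by $Q$. Hence $\ord_{L_\ell}W\ge Q$.

Let $t$ be a tangent, and take a chart adapted to $t$ and its point of contact. By Lemma \ref{regular}, $\ord_{L_t}W\ge-1$ and $\ord_{L_t}\psi_1=-1$. By Lemma \ref{key}, $\ord_{L_t}W\equiv-2\pmod Q$. Hence $\ord_{L_t}W\ge Q-2$.

In particular $W$ is regular, and Lemma \ref{count}(i) yields
\begin{align*}
QN+(Q-2)(q^3+1)&\le(2q-2Q)q+\bigl((Q-1)q-2\bigr)(q^2+1)\\
&=(Q-1)q^3-(Q+1)q-2 .
\end{align*}
Thus $QN\le q^3-q-Q(q+1)$.
\end{proof}

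\begin{rtheorem}
Let $q$ be any prime power. A unital in $\PG(2,q^2)$ with at least $q(q^2-2)$ Baer secants is classical.
\end{rtheorem}
\begin{proof}
Let $U$ be a non-classical unital of level $Q$. By Lemma \ref{leveltwo} if $Q=2$, and by Lemma \ref{levelhigh} if $Q\ge3$, it has at most $q^3-2q-1$ Baer secants.
\end{proof}

The same lemmas give a version in terms of the Baer secants through each point.

\begin{corollary}
Let $U$ be a unital in $\PG(2,q^2)$, $q>2$. If at least $q^3-2q^2-2$ points of $U$ each lie on at least $q$ Baer secants, then $U$ is classical.
\end{corollary}
\begin{proof}
Suppose that $U$ is not classical and has level $Q$. Let $n$ be the number of points of $U$ on at least $q$ Baer secants.

If $Q=2$, then $\Psi_2$ has bidegree $(q-3,q-1)$. For each of these $n$ points $P$, it has at least $q$ zeros on $E_P$, so it vanishes on $E_P$. Lemma \ref{count}(ii) gives
\[
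n\le(q-3)(q^2+1)+(q-1)q=q^3-2q^2-3 .
\]
If $Q\ge3$, then $q\ge8$. Counting incidences and applying Lemma \ref{levelhigh}, we find
\[
n\le \frac{N(q+1)}{q}<\frac{q^2(q+1)}{3}<q^3-2q^2-3 .
\]
Both cases contradict the hypothesis.
\end{proof}

\end{document}
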